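\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\QGr}{\mathsf{QGr}}
\newcommand{\GrStab}{\overline{\mathsf{Gr}}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\Ghost}{\mathsf{Ghost}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Dtors}{\mathsf{D}_{\mathrm{tors}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctens}{\mathbin{\widehat{\otimes}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathrm{F}}
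\newcommand{\G}{\mathrm{G}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[BGG without regularity]
{A non-commutative BGG correspondence without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen's BGG correspondence is extended from noetherian Koszul AS regular algebras to all finitely generated connected graded algebras. It is always an equivalence on bounded below derived categories, and it is an equivalence on unbounded ones if the cohomological dimension is finite. A Koszul algebra is constructed for which the unbounded equivalence fails.
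\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Bernstein--Gelfand--Gelfand (BGG) correspondence \cite{BGG} trades sheaves on projective space for modules over an exterior algebra. In \cite[thm.\ 3.1]{J}, J\o rgensen proved the non-commutative version
\begin{equation}
\label{equ:J}
  \GrStab(A^!) \simeq \D(\QGr\,A),
\end{equation}
where $A$ is connected graded, noetherian, Koszul, and AS regular of global dimension at least two. The first category consists of the graded modules over the Koszul dual $A^!$, with the maps factoring through injectives set to zero. The second is the unbounded derived category of graded $A$-modules modulo torsion.

The second category makes sense for every finitely generated connected graded algebra, and the aim of this paper is to describe it by Koszul duality in that generality. The stable category cannot serve. Theorem \ref{thm:stable} shows that a Koszul algebra, noetherian or not, satisfies \eqref{equ:J} if and only if it is AS regular.

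So let $E$ be the Koszul dual of $A$, in general a differential graded (DG) algebra, and let $\Tate(E)$ be the homotopy category of exact, complete free DG $E$-modules. Its objects will be called Tate resolutions, as in \cite{EFS}. Under J\o rgensen's hypotheses, $\Tate(E)$ is equivalent to $\GrStab(A^!)$. Call a Tate resolution a \emph{ghost} if all its morphisms to linear Tate resolutions are zero. With no further assumption on $A$, theorem \ref{thm:BGG} gives
\[
  \Tate(E)/\Ghost(E) \simeq \D(\QGr\,A),
  \qquad
  \Tate^+(E) \simeq \D^+(\QGr\,A).
\]
The second equivalence restricts to one between the bounded categories precisely when $A$ has finite cohomological dimension. In that case there are no non-zero ghosts, so
\begin{equation}
\label{equ:clean}
  \Tate(E) \simeq \D(\QGr\,A).
\end{equation}
This covers all Koszul algebras of finite global dimension, the Koszul duals of all commutative Koszul algebras, and all noetherian algebras with a balanced dualizing complex.

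One would like \eqref{equ:clean} to hold always, or at least for all Koszul algebras. Both statements are false, over every field. Theorem \ref{thm:linear} gives an algebra of linear growth for which there is no triangulated equivalence \eqref{equ:clean} at all. Theorem \ref{thm:Koszul_ghost} gives a left coherent Koszul algebra, with five generators and ten relations, which has non-zero ghosts. Thus the quotient by ghosts is needed in general.

I have not decided whether it is ever needed for a noetherian algebra. A two-sided noetherian algebra with non-zero ghosts would have infinite cohomological dimension, and so would answer a question of Stafford and Van den Bergh \cite[p.\ 194]{SV}; see also \cite{Si}.

The earlier extensions of the BGG correspondence mostly concern bounded derived categories of modules with finiteness properties. Mart\'inez-Villa and Saor\'in \cite{MS} treat finite dimensional Koszul algebras with coherent dual. Buchweitz \cite{Bu} and G\'elinas \cite{Ge} treat Koszul Gorenstein algebras, the latter under the hypothesis of absolute Koszulity. Lu, Palmieri, Wu, and Zhang \cite[thm.\ C]{LPWZ} drop the Koszul condition for noetherian AS regular algebras. Bouhada \cite{Bo1}, \cite{Bo2} avoids coherence by working with suitable exact subcategories of modules. On the unbounded side, the closest result apart from \cite{J} is that of Chen and Yang \cite{CY}, who describe the exact complexes of projectives over algebras with radical square zero by Leavitt path algebras.

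The route to the main theorem is that of \cite{J}. Section \ref{sec:QGr} compares $\D(\QGr\,A)$ with a subcategory $k^{\perp}$ of $\D(\Gr\,A)$, section \ref{sec:Koszul} identifies $k^{\perp}$ with $\Tate(E)$, and section \ref{sec:BGG} draws the conclusions. Section \ref{sec:computations} bounds some cohomological dimensions, and section \ref{sec:ghosts} constructs the counterexamples. The following assumptions are in force everywhere.

\begin{Setup}
\label{set:blanket}
Let $k$ be a field and $A = k \oplus A_1 \oplus A_2 \oplus \cdots$ a finitely generated graded $k$-algebra. Superscripts are cohomological degrees and subscripts are internal degrees; only the former create signs. The graded $k$-dual is written $(-)'$, suspension is $\Sigma$, and $M(j)_i = M_{i+j}$.

Fix a \emph{Koszul dual} of $A$. By this I mean a DG algebra $E = k \oplus E_{-1} \oplus E_{-2} \oplus \cdots$, with each $E_{-n}$ finite dimensional, and an element
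\[
  \theta \in \prod_{n \geq 1} A_n \otimes E^1_{-n}
  \quad\mbox{with}\quad d\theta + \theta^2 = 0,
\]
such that the twisted tensor product $K = A \otimes_{\theta} E'$ is a free resolution of the left $A$-module $k$.
\end{Setup}

\begin{Remark}
\label{rmk:blanket}
(i) A Koszul dual always exists. Take a homogeneous basis $(a_u)$ of $A_{\geq 1}$, let $E$ be the free algebra on symbols $e_u$ of bidegree $(1,-\deg a_u)$, put $\theta = \sum a_u \otimes e_u$, and define $d$ by $d\theta = -\theta^2$. Then $K$ is the normalized bar resolution.

(ii) If $A$ is Koszul, I always make the following smaller choice. Let $E = (A^!)^{\mathrm{op}}$ with $A^!_n$ in bidegree $(n,-n)$ and zero differential, and let $\theta \in A_1 \otimes A_1'$ be the canonical element. Then $K$ is the Koszul resolution, see \cite[sec.\ 2]{BGS}.

(iii) The algebra $A$ is called AS regular if it has finite global dimension and $\Ext^*(k,A)$ is one dimensional over $A$ and over $A^{\mathrm{op}}$. No chain condition or growth condition is included.
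\end{Remark}

\section{The categories $\D(\Gr\,A)$ and $\D(\QGr\,A)$}
\label{sec:QGr}

\begin{Remark}
\label{rmk:QGr}
Write $\Gr(A)$ for the category of graded left $A$-modules. A module is torsion if each of its elements is killed by some $A_{\geq n}$. The left ideals $A_{\geq n}$ are finitely generated, so the torsion modules form a localizing subcategory.

By \cite[chap.\ III]{Ga}, the quotient $\QGr(A)$ is a Grothendieck category, and the exact projection $\pi$ has a right adjoint $\omega$ with $\pi\omega \cong \id$. These functors restrict to quasi-inverse equivalences between the torsion free injective modules and the injective objects of $\QGr(A)$.

Complexes over a Grothendieck category have K-injective resolutions \cite[thm.\ 5.4]{AJS}, and $\omega$ preserves K-injective complexes because $\pi$ is exact. Hence $\pi : \D(\Gr\,A) \rightarrow \D(\QGr\,A)$ has the right adjoint $\R\omega$, and the counit $\pi\R\omega \rightarrow \id$ is invertible. The kernel of $\pi$ is the category $\Dtors$ of complexes with torsion cohomology.

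With $\cO = \pi(A)$, adjunction gives $\R^p\omega(\cM)_j \cong \Ext^p(\cO,\cM(j))$. The \emph{cohomological dimension} of $A$ is
\[
  \cd A = \sup \{\, p \mid \R^p\omega(\cM) \neq 0 \mbox{ for some } \cM \in \QGr(A) \,\}.
\]
The decorations in $\D^+$ and $\D^{\mathrm b}$ will refer only to boundedness of cohomology, with no finite generation implied.
\end{Remark}

\begin{Definition}
As in \cite{J}, let $k^{\perp}$ be the full subcategory of $\D(\Gr\,A)$ of complexes $N$ with $\RHom_A(k,N) = 0$ in all internal degrees.
\end{Definition}

\begin{Lemma}
\label{lem:vanishing}
Let $N$ be in $k^{\perp} \cap \Dtors$. If $N$ has bounded below cohomology, or if $\cd A < \infty$, then $N \cong 0$.
\end{Lemma}

\begin{proof}
Suppose $\h^p(N)$ is the lowest non-zero cohomology module. Being torsion, it has non-zero socle. This socle is $\h^p\RHom_A(k,N)$, a contradiction.

Now let $\cd A < \infty$, and represent $N$ by a K-injective complex $I$ of injective modules. Then $\soc I = \Hom_A(k,I)$ is exact. I remove this socle, as in the construction of minimal complexes in \cite[app.\ B]{Kr}. Write $\soc I^n = Z^n \oplus S^n$, where $Z^n$ is the space of cycles in $\soc I^n$, so that $d$ maps $S^{n-1}$ isomorphically onto $Z^n$. Let $V^n \subseteq I^n$ be an injective envelope of $S^n$. The differential is injective on $S^n$ and hence on $V^n$. So $dV^{n-1}$ is an injective envelope of $Z^n$, and it meets $V^n$ in zero.

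The modules $C^n = dV^{n-1} \oplus V^n$ form an exact subcomplex of $I$. Each $C^n$ is a direct summand of $I^n$ containing the socle. Therefore $J = I/C$ represents $N$ and consists of torsion free injective modules.

Consequently $J \cong \omega\pi J$, and $\pi J$ is a complex of injectives, which is exact because $N$ is in $\Dtors$. The part of $\pi J$ in degrees $\geq n-p$ is thus an injective resolution of the cycle object $\mathrm{Z}^{n-p}(\pi J)$. This gives
\[
  \h^n(N) \cong \R^p\omega\big(\mathrm{Z}^{n-p}(\pi J)\big)
\]
for every $p \geq 1$, and the right hand side is zero for $p > \cd A$.
\end{proof}

\begin{Proposition}
\label{prp:perp}
The functor $\pi : k^{\perp} \rightarrow \D(\QGr\,A)$ has the fully faithful right adjoint $\R\omega$, and induces an equivalence
\[
  k^{\perp}/(k^{\perp} \cap \Dtors) \simeq \D(\QGr\,A).
\]
For $N$ in $k^{\perp}$, the unit $N \rightarrow \R\omega\,\pi N$ is invertible if $N$ has bounded below cohomology or if $\cd A < \infty$.
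\end{Proposition}

\begin{proof}
Since $\pi(k(j)) = 0$ for all $j$, the functor $\R\omega$ takes values in $k^{\perp}$. So the adjunction restricts, and its counit remains invertible. A triangulated functor with a fully faithful right adjoint identifies its target with the Verdier quotient by its kernel.

The cone of the unit lies in $k^{\perp} \cap \Dtors$, and has bounded below cohomology if $N$ does. Lemma \ref{lem:vanishing} gives the last assertion.
\end{proof}

\section{Koszul duality}
\label{sec:Koszul}

The Koszul duality in \cite{J} is taken from \cite{Fl} and is applied to algebras of finite global dimension. The version needed here is a graded form of Positselski's duality between modules and contramodules \cite[sec.\ 6]{Po}. I include a direct proof.

\begin{Definition}
For a bigraded vector space $W$, define the right $E$-module $T = W \ctens E$ by
\[
  T^p_j = \prod_{n \geq 0} (W_{j+n} \otimes E_{-n})^p.
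\]
In each bidegree it is complete for the filtration $T\langle n \rangle = W \ctens E_{\leq -n}$. Call a map continuous if it respects these filtrations. Continuous $E$-linear maps from $T$ to another such module correspond bijectively to $k$-linear maps from $W$.

A \emph{complete free DG module} is such a $T$ with a continuous differential which makes it a DG right $E$-module. Its \emph{top} is the complex $\tp T = T/T\langle 1 \rangle$, with underlying space $W$. The complete free DG modules, with continuous maps and homotopies of internal degree zero, have a triangulated homotopy category $\K(\Free\,E)$. Let $\Tate(E)$ be the full subcategory of exact objects.
\end{Definition}

\begin{Remark}
\label{rmk:regrade}
Let $A$ be Koszul. Then $T\langle n \rangle = T \cdot E_{-n}$, so continuity is automatic. Move the elements of bidegree $(p,j)$ to cohomological degree $p+j$ and graded degree $-j$. This turns complete free DG modules into ordinary complexes of graded left $A^!$-modules, namely those whose terms have the form $\prod_j V_j \otimes A^!(j)$ for vector spaces $V_j$.

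If $A^!$ is finite dimensional, these products are direct sums. Then $\Tate(E)$ is the homotopy category of all exact complexes of graded projective $A^!$-modules.
\end{Remark}

\begin{Lemma}
\label{lem:Nakayama}
A morphism $f$ in $\K(\Free\,E)$ is invertible if and only if $\tp f$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $T = W \ctens E$ be the cone of $f$, and choose a contracting homotopy $\sigma_0$ of the exact complex of vector spaces $\tp T$. Put $\sigma = \sigma_0 \otimes 1$. Then $u = d\sigma + \sigma d$ is a continuous $E$-linear chain map inducing the identity on $\tp T$. So $1-u$ maps $T\langle n \rangle$ into $T\langle n+1 \rangle$, and $\sum_n (1-u)^n$ is an inverse of $u$. As $u$ is null homotopic, $T$ is contractible.
\end{proof}

For a complex $N$ of graded $A$-modules, let
\[
  \G N = \big( N \ctens E,\; d_N \otimes 1 + 1 \otimes d_E + \theta \big),
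\]
with $\theta$ acting from the left. This is a complete free DG module with $\tp \G N = N$. As a complex it is $\Hom_A(K,N)$, by the definition of the twisted tensor product. Thus
\begin{equation}
\label{equ:G}
  \G N \cong \RHom_A(k,N).
\end{equation}

\begin{Proposition}
\label{prp:Koszul}
The functor $\G$ induces equivalences of triangulated categories
\[
  \D(\Gr\,A) \simeq \K(\Free\,E)
  \quad\mbox{and}\quad
  k^{\perp} \simeq \Tate(E).
\]
\end{Proposition}

\begin{proof}
The functor $\G$ respects suspensions and cones. By lemma \ref{lem:Nakayama}, it inverts exactly the quasi-isomorphisms. I construct a left adjoint on homotopy categories.

Let $T = W \ctens E$ be complete free, and let $(e_s)$ and $(c_s)$ be dual bihomogeneous bases of $E$ and $E'$. Put $\F T = A \otimes W \otimes E'$, and define a continuous $E$-linear map by
\[
  \eta : T \longrightarrow \F T \ctens E, \qquad
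  \eta(w) = \sum_s (1 \otimes w \otimes c_s) \otimes e_s.
\]
For each bigraded $A$-module $N$, the rule $f \mapsto (f \otimes 1)\eta$ is a bijection from $A$-linear maps $\F T \rightarrow N$ to continuous $E$-linear maps $T \rightarrow N \ctens E$, in each cohomological degree. The map $\eta d_T - (1 \otimes d_E + \theta)\eta$ is continuous and $E$-linear, so it equals $(\partial \otimes 1)\eta$ for a unique $A$-linear endomorphism $\partial$ of $\F T$.

The operator $\Delta = \partial \otimes 1 + 1 \otimes d_E + \theta$ satisfies $\Delta\eta = \eta d_T$ and $\Delta^2 = \partial^2 \otimes 1$. Hence $(\partial^2 \otimes 1)\eta = 0$, so $\partial^2 = 0$. Now $\F T$ is a complex, and the above bijection is an isomorphism of Hom complexes. So $\F$ is left adjoint to $\G$, with unit $\eta$.

Next, $\tp \eta : \tp T \rightarrow \F T$ is a quasi-isomorphism. To see this, write
\[
  d_T = d_{\tp T} \otimes 1 + 1 \otimes d_E + \nu,
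\]
where $\nu$ is $E$-linear and $\nu(W) \subseteq T\langle 1 \rangle$. Filter $\F T$ by the spaces
\[
  U_n = \bigoplus_{i+j \leq n} A_i \otimes W \otimes E'_j.
\]
The contribution of $\nu$ to $\partial$ keeps $i$ and lowers $j$. The rest of $\partial$ keeps $i+j$, and is the differential of $\tp T \otimes K$. So the $U_n$ are subcomplexes with $U_n/U_{n-1} \cong \tp T \otimes K_n$, and this is exact for $n > 0$ since $K$ resolves $k$. The filtration is exhaustive and $\tp \eta$ is the inclusion of $U_0$, which proves the claim.

By lemma \ref{lem:Nakayama}, the unit is invertible. A triangle identity shows that $\G$ inverts the counit, which is therefore a quasi-isomorphism. This gives the first equivalence, and the second follows from \eqref{equ:G}.
\end{proof}

\section{The BGG correspondence}
\label{sec:BGG}

\begin{Definition}
Let $\Tate^+(E)$ and $\Tate^{\mathrm b}(E)$ consist of the Tate resolutions whose tops have bounded below, respectively bounded, cohomology. A Tate resolution is \emph{linear} if the cohomology of its top lies in a single cohomological degree. Let $\Ghost(E)$ consist of the $T$ in $\Tate(E)$ with $\Hom(T,L) = 0$ for every linear Tate resolution $L$.
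\end{Definition}

These definitions involve only $E$. For a Koszul algebra, the linear objects are, up to homotopy equivalence, the exact linear complexes of free $A^!$-modules in the usual sense.

Put $\varphi = \pi \circ \F$ and $\gamma = \G \circ \R\omega$.

\begin{Theorem}[The BGG correspondence]
\label{thm:BGG}
For each finitely generated connected graded algebra $A$, the functor
\[
  \varphi : \Tate(E) \longrightarrow \D(\QGr\,A)
\]
is triangulated and has the fully faithful right adjoint $\gamma$. Moreover:
\begin{enumerate}
\item[(i)] $\varphi$ restricts to an equivalence $\Tate^+(E) \simeq \D^+(\QGr\,A)$.
\item[(ii)] $\varphi$ has kernel $\Ghost(E)$ and induces an equivalence
\[
  \Tate(E)/\Ghost(E) \simeq \D(\QGr\,A).
\]
\item[(iii)] $\varphi$ restricts to an equivalence $\Tate^{\mathrm b}(E) \simeq \D^{\mathrm b}(\QGr\,A)$ if and only if $\cd A < \infty$.
\item[(iv)] If $\cd A < \infty$, then $\varphi$ is an equivalence.
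\end{enumerate}
\end{Theorem}

\begin{proof}
Propositions \ref{prp:perp} and \ref{prp:Koszul} give the adjunction and (iv). They also give (i), because $\tp \G N = N$ and both $\pi$ and $\R\omega$ preserve bounded below cohomology.

For (ii), it remains to determine the kernel. Suppose $\varphi T = 0$, and let $L$ be linear. Then $L \cong \gamma\varphi L$ by (i), so $\Hom(T,L) \cong \Hom(\varphi T,\varphi L) = 0$.

Suppose instead that $\varphi T \neq 0$, and write $T \cong \G N$. Some $\h^p(N)$ is not torsion. Let $I$ be the injective envelope of $\h^p(N)$ modulo its torsion submodule. Then $I$ is torsion free and injective, so it lies in $k^{\perp}$, and $L = \G(\Sigma^{-p}I)$ is a linear Tate resolution. But
\[
  \Hom(T,L) \cong \Hom_{\Gr(A)}(\h^p(N),I) \neq 0,
\]
so $T$ is not a ghost.

By (i), the equivalence in (iii) holds precisely when $\R\omega$ preserves bounded cohomology. It does so if $\cd A < \infty$. If $\cd A = \infty$, choose $\cM_p$ in $\QGr(A)$ with $\R^p\omega(\cM_p) \neq 0$ for infinitely many $p$. Each $\cM_p$ is a direct summand of $\cM = \coprod \cM_p$, so $\R\omega(\cM)$ has unbounded cohomology.
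\end{proof}

\begin{Remark}
As over the exterior algebra \cite{EFS}, the generators of a Tate resolution record sheaf cohomology. Indeed, $\tp \gamma\cM = \R\omega(\cM)$, so
\[
  \h^p(\tp \gamma\cM)_j \cong \Ext^p(\cO,\cM(j)).
\]
\end{Remark}

The next result recovers \eqref{equ:J} and determines its exact scope. Note that AS regular Koszul algebras need not even be coherent \cite{Ge}.

\begin{Theorem}
\label{thm:stable}
For a Koszul algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is AS regular.
\item[(ii)] $A^!$ is graded Frobenius, and $\GrStab(A^!) \simeq \D(\QGr\,A)$ as triangulated categories.
\item[(iii)] $\GrStab(A^!)$ and $\D(\QGr\,A)$ are equivalent as categories.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $B = A^!$. By \cite[prop.\ 5.10]{Sm} or \cite[cor.\ D]{LPWZ}, the algebra $A$ is AS regular if and only if $B$ is graded Frobenius.

Assume (i). Then $\GrStab(B)$ is equivalent, by complete resolutions, to the homotopy category of exact complexes of projective modules. That category is $\Tate(E)$ by remark \ref{rmk:regrade}. Proposition \ref{prp:cd}(i) below gives $\cd A < \infty$, so theorem \ref{thm:BGG}(iv) yields (ii). Clearly (ii) implies (iii).

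Assume (iii). Epimorphisms split in a triangulated category, so they split in $\GrStab(B)$. The module $B'$ is the injective envelope of $k$. Choose an exact sequence
\[
  0 \longrightarrow M \stackrel{f}{\longrightarrow} k \oplus Q
  \stackrel{g}{\longrightarrow} B' \longrightarrow 0
\]
with $Q$ free and $g$ injective on the summand $k$.

The map $f$ is an epimorphism in $\GrStab(B)$. For suppose a composite $\psi f$ factors through an injective module $J$. Extending $M \rightarrow J$ along $f$, I can change $\psi$ by a map through $J$ so that $\psi f = 0$. Then $\psi$ factors through the injective module $B'$.

So there is an equation $\id = fs + uv$ on $k \oplus Q$, where $v$ maps to an injective module $I$. It implies $g = guv$, so $uv$ is non-zero on the summand $k$. Extend $v|_k$ to $w : B' \rightarrow I$. Then $uw : B' \rightarrow k \oplus Q$ is non-zero on the socle, and so is one of its coordinates. This coordinate embeds $B'$ in $k$ or in some $B(j)$.

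In the first case $B = k$. In the second, $B'$ is bounded below, so $B$ is finite dimensional, and counting dimensions gives $B' \cong B(j)$. Either way $B$ is graded Frobenius, and (i) follows.
\end{proof}

\section{Computations}
\label{sec:computations}

Here are three classes of algebras to which theorem \ref{thm:BGG}(iv) applies. For the first two, the finiteness of $\cd A$ is well known. When each $\Ext^i_A(k,k)$ is finite dimensional, \cite[sec.\ 4.1]{BV} gives
\begin{equation}
\label{equ:local}
  \R^p\omega(\pi M) \cong \colim_n \Ext^{p+1}_A(A/A_{\geq n},M)
  \quad\mbox{for } p \geq 1.
\end{equation}

\begin{Proposition}
\label{prp:cd}
The cohomological dimension of $A$ is finite in each of these cases.
\begin{enumerate}
\item[(i)] The module $k$ has a finite resolution by finitely generated free modules.
\item[(ii)] $A$ is noetherian and has a balanced dualizing complex.
\item[(iii)] $A$ is Koszul and $A^!$ is commutative.
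\end{enumerate}
\end{Proposition}

\begin{proof}
Formula \eqref{equ:local} applies in all three cases. In case (i), its right hand side vanishes when $p+1$ exceeds the projective dimension of $k$. In case (ii), local cohomology has finite cohomological dimension by \cite[thm.\ 6.3]{VdB}.

In case (iii), put $B = A^!$, and let $C$ be the extended \v{C}ech complex of $B$ on a basis of $B_1$. It is bounded, and its cohomology modules are the local cohomology modules of $B$. These are artinian, so there is an $r$ with $\h^q(C)_m = 0$ for $q+m > r$.

In a complex of graded $B$-modules, let the \emph{weight} of an element be the sum of its cohomological and graded degrees. For $M$ in $\Gr(A)$, remark \ref{rmk:regrade} turns $\G M$ into a complex $T$ with $T^i = M_i \otimes B(i)$. The Koszul resolution $L$ of $k$ over $B$ has $L^{-n} = A_n' \otimes B(-n)$. Both complexes consist of free modules generated in weight zero.

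The bimodule Koszul resolution of $A$ gives a free resolution $A \otimes B' \otimes A/A_{\geq n}$ of $A/A_{\geq n}$. Applying $\Hom_A(-,M)$ to it gives $T \otimes_B L^{>-n}$, with the $p$'th term being the part of weight $p$. Thus the colimit in \eqref{equ:local} is the weight $p+1$ part of the cohomology of $T \otimes_B L$.

For $q > 0$, the complex $C^q \otimes_B L$ is contractible, since $L$ becomes a free resolution of zero when an element of $B_1$ is inverted. Therefore
\[
  C \otimes_B T \otimes_B L \longrightarrow T \otimes_B L
\]
is a quasi-isomorphism. As $C$ is bounded and the terms of $T$ are flat, there is a convergent spectral sequence from the modules $\h^q(C) \otimes_B T^i$ to the cohomology of $C \otimes_B T$. So this cohomology lies in weights $\leq r$.

The subcomplexes $L^{>-n}$ give an exhaustive filtration of $C \otimes_B T \otimes_B L$. Its quotients are sums of shifts of $C \otimes_B T$, and these shifts preserve weight. So $T \otimes_B L$ also has cohomology only in weights $\leq r$. Hence $\R^p\omega = 0$ for $p \geq \max(r,1)$.
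\end{proof}

\begin{Corollary}
Let $B$ be a Koszul algebra which is finite dimensional or commutative. Then $\D(\QGr\,B^!)$ is equivalent to the homotopy category of exact complexes of $B$-modules of the form $\prod_j V_j \otimes B(j)$.
\end{Corollary}

\begin{proof}
Apply proposition \ref{prp:cd}, theorem \ref{thm:BGG}(iv), and remark \ref{rmk:regrade} to $A = B^!$.
\end{proof}

Here $B$ need not be Gorenstein or absolutely Koszul, and $B^!$ need not be coherent.

\section{Ghost Tate resolutions}
\label{sec:ghosts}

Let $\Loc(k)$ be the localizing subcategory of $\D(\Gr\,A)$ generated by the modules $k(j)$. It is contained in $\Dtors$. Over commutative noetherian local rings, the analogous categories are equal, see \cite{DGI}. The existence of non-zero ghosts amounts to the failure of this equality.

\begin{Lemma}
\label{lem:criterion}
{\rm (i)} $\Ghost(E) = 0$ if and only if $\Dtors = \Loc(k)$.

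{\rm (ii)} Let $P_1 \rightarrow P_2 \rightarrow \cdots$ be chain maps between bounded complexes of finitely generated free right $A$-modules, given by matrices with entries in $A_{\geq 1}$. If some $N$ in $\Dtors$ has
\[
  \colim_n \h^*(P_n \otimes_A N) \neq 0,
\]
then $\Ghost(E) \neq 0$.
\end{Lemma}

\begin{proof}
(i) By proposition \ref{prp:Koszul} and theorem \ref{thm:BGG}(ii), ghosts correspond to objects of $k^{\perp} \cap \Dtors$. Since $k^{\perp}$ is the right orthogonal of $\Loc(k)$, this intersection is zero if $\Dtors = \Loc(k)$.

Conversely, $\Loc(k)$ is generated by a set. So by \cite[thm.\ 5.7]{AJS}, each $N$ sits in a distinguished triangle $N_1 \rightarrow N \rightarrow N_2 \rightarrow$ with $N_1$ in $\Loc(k)$ and $N_2$ in $k^{\perp}$. If $N$ is in $\Dtors$ but not in $\Loc(k)$, then $N_2$ is a non-zero object of $k^{\perp} \cap \Dtors$.

(ii) The displayed colimit is a homological functor of $N$ which preserves coproducts. It vanishes on each $k(j)$, where the transition maps are zero. So it vanishes on $\Loc(k)$, and (i) applies.
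\end{proof}

Both examples will contain elements $a$ and $b$ with $a^2 = ba = 0$, and both will use the following complexes. Given $n \geq 1$, put
\[
  u_1 = \cdots = u_{n-1} = a, \qquad u_n = b.
\]
Let $P_n$ be the complex of free right modules with basis $p_0, \ldots, p_n$ in cohomological degrees $0, \ldots, n$, and with $dp_{i-1} = p_i u_i$. Its internal grading plays no role. The rule $p_i \mapsto p_i s_i$ defines a chain map $P_n \rightarrow P_{n+1}$ precisely when
\begin{equation}
\label{equ:chain}
  a s_{i-1} = s_i u_i \ \mbox{ for } 1 \leq i \leq n,
  \qquad b s_n = 0.
\end{equation}

\medskip
\noindent
{\bf The case of linear growth.}
This example is modelled on the Auslander algebra of the dual numbers and its derived quotient, cf.\ \cite{KY}.

\begin{Theorem}
\label{thm:linear}
Let $\ve_{ij}$ be the $3 \times 3$ matrix units, put $\ve = \ve_{11} + \ve_{33}$, and give a variable $z$ degree one. Let $A$ be the unital subalgebra of $\mathrm{M}_3(k[z])$ generated by
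\[
  t = \ve z, \quad a = \ve_{31}z, \quad b = \ve_{21}z, \quad x = \ve_{32}z.
\]
Then $\dim_k A_n = 4$ for $n \geq 1$, and $\Ghost(E) \neq 0$. There is no equivalence of triangulated categories between $\Tate(E)$ and $\D(\QGr\,A)$.
\end{Theorem}

\begin{proof}
Let $H$ be the span of $\ve, \ve_{31}, \ve_{21}, \ve_{32}$. Then $H^2 = H \ve H = H$, so $A_n = Hz^n$ for $n \geq 1$. The generators satisfy
\[
  a^2 = ba = bx = 0, \qquad at = ta = xb.
\]
So \eqref{equ:chain} holds with $s_0 = \cdots = s_{n-1} = t$ and $s_n = x$.

Let $N$ have the column module $k[z,z^{-1}]^3$, with basis $v_1,v_2,v_3$, in every cohomological degree. Let its differential be $\ve_{31}$, which commutes with $A$. Each cohomology module is spanned by the classes of the $z^jv_2$. These classes are killed by all four generators, so $N$ is in $\Dtors$.

Consider the cycle $\zeta_n = p_n \otimes v_2$ of degree zero in $P_n \otimes_A N$. All the elements $p_i \otimes v_2$ and $p_i \otimes v_3$ are cycles. The boundary of a non-zero element $\sum_i p_i \otimes f_i v_1$ involves $p_i \otimes v_3$, for the least $i$ with $f_i \neq 0$. So no non-zero $k[z,z^{-1}]$-multiple of $\zeta_n$ is a boundary.

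The image of $\zeta_n$ in $P_{n+1} \otimes_A N$ is $p_n \otimes zv_3$, and in that complex
\[
  d(p_n \otimes zv_1) = p_{n+1} \otimes z^2v_2 + (-1)^n p_n \otimes zv_3.
\]
Thus $[\zeta_n]$ maps to $\pm z^2[\zeta_{n+1}]$. Lemma \ref{lem:criterion} now provides a non-zero ghost $T$.

To prove the last assertion, I compute $\QGr(A)$. Let $\Lambda = k[\delta]/(\delta^2)$, and define $\Phi : \Gr(A) \rightarrow \Mod(\Lambda)$ by
\[
  \Phi M = \colim\,( M_0 \stackrel{t}{\longrightarrow} M_1
  \stackrel{t}{\longrightarrow} \cdots ),
\]
with $\delta$ acting through the maps $a : M_n \rightarrow M_{n+1}$. This functor is exact and preserves coproducts. Its kernel consists of the torsion modules, since $A_{n+2} = A_1 t^n A_1$.

The right adjoint $\Psi$ of $\Phi$ has $(\Psi Y)_n = \Hom_{\Lambda}(\Phi(A(-n)),Y)$, and $\Phi(A(-n)) \cong \ve H \cong \Lambda \oplus k$. The action of $t$ on $\Psi Y$ is induced by right multiplication by $\ve$ on $\ve H$, which is the projection onto $\Lambda$. So the counit $\Phi\Psi Y \rightarrow Y$ is invertible, and \cite[chap.\ III, prop.\ 5]{Ga} gives $\QGr(A) \simeq \Mod(\Lambda)$.

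Each non-zero $Y$ in $\D(\Lambda)$ generates $\D(\Lambda)$ as a localizing subcategory. Indeed, $Y$ generates $k \otimes^{\mathrm L}_{\Lambda} Y$, which is a sum of suspensions of $k$ and is non-zero because $Y$ is an extension of two copies of it. Therefore $\Hom^*(Y,Y_1) \neq 0$ for all non-zero $Y$ and $Y_1$. In $\Tate(E)$, however, $T$ and $\gamma\cO$ are non-zero, while $\Hom^*(T,\gamma\cO) \cong \Hom^*(\varphi T,\cO) = 0$.
\end{proof}

\begin{Remark}
The hypothesis $\cd A < \infty$ in theorem \ref{thm:BGG}(iv) is not a necessary condition. Let $A$ now be generated by $t$, $a$, and $x$ alone. The same computation gives $\QGr(A) \simeq \Mod(\Lambda)$ with $\cO$ corresponding to $\Lambda \oplus k$, so $\cd A = \infty$.

For $N$ in $\Dtors$, consider the distinguished triangle
\[
  A_{\geq 1} \otimes^{\mathrm L}_A N \longrightarrow N \longrightarrow
  k \otimes^{\mathrm L}_A N \longrightarrow.
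\]
The third term is in $\Loc(k)$, so the first has torsion cohomology. Since $xA_{\geq 1} = 0$, the first term is a complex over $A/(x) = k[t,a]/(a^2)$. This commutative algebra has finite cohomological dimension, so the first term is in $\Loc(k)$ by theorem \ref{thm:BGG} and lemma \ref{lem:criterion}(i). Hence $N$ is in $\Loc(k)$, and $A$ has no non-zero ghosts.
\end{Remark}

\medskip
\noindent
{\bf The Koszul case.}
To obtain a Koszul algebra, I let the degrees of the maps $P_n \rightarrow P_{n+1}$ grow with $n$.

\begin{Theorem}
\label{thm:Koszul_ghost}
Let $A$ have generators $a,b,x_a,x_b,t$ of degree one and relations
\[
  uv = 0, \quad ux_v = x_uv \quad \mbox{for } u,v \in \{a,b\},
  \qquad at = ta, \quad bt = 0.
\]
Then $A$ is Koszul and left coherent, and $\Ghost(E) \neq 0$. In particular, $\varphi$ is not an equivalence. More generally, no triangulated equivalence $\Tate(E) \simeq \D(\QGr\,A)$ identifies $\Tate^+(E)$ with $\D^+(\QGr\,A)$.
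\end{Theorem}

\begin{proof}
Order monomials by length and then lexicographically, with $a$ and $b$ the largest letters. The leading monomials of the relations are the ten words $uy$ with $u$ in $\{a,b\}$ and $y$ any generator. The overlaps are the words $uvy$ with $u,v$ in $\{a,b\}$, and both reductions of such a word end in zero. So the relations form a quadratic Gr\"obner basis, and $A$ is Koszul by \cite[thm.\ 5.3]{Pr}.

It also follows that $A = S \oplus Sa \oplus Sb$ is free of rank three as a left module over the free algebra $S = k\langle x_a,x_b,t \rangle$. As $S$ is coherent, the kernel of each homomorphism of left modules $A^n \rightarrow A$ is finitely generated over $S$, hence over $A$. So $A$ is left coherent.

\smallskip
\emph{The chain maps.} For $0 \leq i \leq n$ put
\[
  s_i = t\,x_a^i\,x_{u_n} x_{u_{n-1}} \cdots x_{u_{i+1}},
\]
so that $s_n = tx_a^n$. Using $at = ta$, and then the relations $ux_v = x_uv$ from left to right, gives
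\[
  as_{i-1} = t\,x_a^{i-1}\,a\,x_{u_n} \cdots x_{u_i}
  = t\,x_a^i\,x_{u_n} \cdots x_{u_{i+1}}\,u_i = s_iu_i.
\]
Also $bs_n = 0$, since $bt = 0$. So \eqref{equ:chain} holds.

\smallskip
\emph{The complex $N$.} Consider the subalgebra $R = k \oplus ka \oplus kb$ and the $R$-bimodule $X = x_aR \oplus x_bR \oplus tR \subseteq A$. The six mixed relations say precisely that an $A$-module is an $R$-module $M$ with an $R$-linear map $X \otimes_R M \rightarrow M$. The functor $X \otimes_R -$ is exact, as $X$ is free on the right. The left $R$-module $X \otimes_R k$ is the direct sum of three trivial modules, spanned by $x_a$, $x_b$, and $t$.

For $n \geq 1$ and $0 \leq m \leq n$, take a trivial graded $R$-module $ky_{n,m}$ in cohomological degree $-n$. Choose the internal degrees so that
\[
  \deg y_{n,m+1} = \deg y_{n,m} + 1, \qquad
  \deg y_{n+1,0} = \deg y_{n,n} + 2.
\]
Let $ky_{n,m} \rightarrow N_{n,m}$ be an injective resolution in $\Gr(R)$, beginning in cohomological degree $-n$. Then $X \otimes_R N_{n,m} \cong X \otimes_R ky_{n,m}$ in $\D(\Gr\,R)$. Define morphisms in this derived category as follows.
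\begin{itemize}
\item For $m < n$, the morphism $X \otimes_R N_{n,m} \rightarrow N_{n,m+1}$ projects onto the summand spanned by $x_a \otimes y_{n,m}$, and sends this element to $y_{n,m+1}$.
\item The morphism $X \otimes_R N_{n,n} \rightarrow N_{n+1,0}$ projects onto the summand spanned by $t \otimes y_{n,n}$, and continues with the suitably shifted class of the extension
\begin{equation}
\label{equ:extension}
  0 \longrightarrow k(-1) \stackrel{b}{\longrightarrow} R/Ra
  \longrightarrow k \longrightarrow 0.
\end{equation}
\end{itemize}
The targets are bounded below complexes of injectives, so these morphisms are represented by chain maps. A choice of such maps makes
\[
  N = \bigoplus_{n,m} N_{n,m}
\]
into a complex of graded $A$-modules. Its cohomology modules are finite dimensional, so $N$ is in $\Dtors$.

Two properties of the action are needed. First, $x_ay_{n,m} = y_{n,m+1}$ for $m < n$, because this holds in cohomology and $N_{n,m+1}$ has no non-zero boundaries in degree $-n$. Secondly, $ty_{n,n}$ is a cycle of degree $-n$ in $N_{n+1,0}$, so $ty_{n,n} = dw_n$ for some homogeneous $w_n$. By construction, the pullback of
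\[
  0 \longrightarrow ky_{n+1,0} \longrightarrow N_{n+1,0}^{-n-1}
  \stackrel{d}{\longrightarrow} \mathrm{Z}^{-n}(N_{n+1,0}) \longrightarrow 0
\]
along $1 \mapsto ty_{n,n}$ is the extension \eqref{equ:extension}, up to sign and shift. Hence $bw_n = \pm y_{n+1,0}$.

\smallskip
\emph{The surviving class.} The complex $P_n$ is induced from a bounded complex $P_n^R$ of free right $R$-modules. So
\[
  P_n^R \otimes_R \bigoplus_{l,m} ky_{l,m} \longrightarrow
  P_n^R \otimes_R N = P_n \otimes_A N
\]
is a quasi-isomorphism. Its source has zero differential, so the cycle $\zeta_n = p_n \otimes y_{n,0}$ has non-zero cohomology class. The image of $\zeta_n$ in $P_{n+1} \otimes_A N$ is
\[
  p_n \otimes tx_a^n y_{n,0} = p_n \otimes ty_{n,n} = p_n \otimes dw_n,
\]
and in that complex
\[
  d(p_n \otimes w_n) = p_{n+1} \otimes bw_n + (-1)^n p_n \otimes dw_n.
\]
So $[\zeta_n]$ maps to $\pm[\zeta_{n+1}]$, and lemma \ref{lem:criterion} gives a non-zero ghost $T$.

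Finally, every object of $\Tate^+(E)$ is in the image of $\gamma$, so $T$ has no non-zero morphism to such an object. In contrast, each non-zero complex in $\D(\QGr\,A)$ has a non-zero morphism to one of its bounded below truncations. This proves the last assertion.
\end{proof}

\end{document}
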